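\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Rs}{\mathring{R}}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\begin{document}

\title[Six-positivity and the signature]{Six-positive curvature operator of the second kind and the signature of a K\"ahler surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Xiaolong Li's theorem that $\CP^2$ is, up to biholomorphism, the only closed K\"ahler surface whose curvature operator of the second kind is six-positive. Testing the hypothesis on six tensors shows that the integrand of the signature formula is positive, and the Riemann--Roch formula then supplies the biholomorphism. The proof uses no Ricci flow, no case of the Frankel conjecture, no Bochner formula and no classification of surfaces. We also recover the rigidity theorem for the six-nonnegative case.
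\end{abstract}

\maketitle

\section{Introduction}

The curvature tensor of a Riemannian manifold acts both on two-forms and on symmetric two-tensors. The first action is the usual curvature operator $\hat R$. The second, regarded as a bilinear form $\Rs$ on traceless symmetric two-tensors, is the curvature operator of the second kind. It is called $k$-positive when its $k$ lowest eigenvalues have positive sum.

Nishikawa \cite{Nis86} conjectured that positivity of $\Rs$ forces a closed manifold to be diffeomorphic to a spherical space form. Cao, Gursky and Tran \cite{CGT23} proved this assuming only two-positivity, and Li \cite{Li24} assuming only three-positivity. Li then found the following counterpart in K\"ahler geometry. All manifolds in this paper are connected.

\begin{theorem}[{\cite[Theorem 1.3]{Li22}}]\label{thm main}
If $\Rs$ is six-positive on a closed K\"ahler surface $M$, then $M$ is biholomorphic to $\CP^2$.
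\end{theorem}

The number six cannot be raised, since $\Rs$ has eigenvalues $-1,0,0,0,0,1,1,1,1$ on the product of two unit spheres.

The arguments in \cite{Li22}, and their extension to higher dimensions in \cite{Li23}, show that the orthogonal bisectional curvature is positive. They then quote the theorem of Chen \cite{Che07} and Gu and Zhang \cite{GZ10} that this condition characterizes projective space. That theorem carries most of the weight: it combines the K\"ahler--Ricci flow with the solution of the Frankel conjecture by Mori \cite{Mor79} and Siu and Yau \cite{SY80}. Feng, Liu and Wan \cite{FLW17} removed the flow, but still rely on the harmonic map method of Siu and Yau. For surfaces one could instead run the Bochner argument of Goldberg and Kobayashi \cite{GK67}, deduce that $b_2=1$ and $c_1>0$, and then identify the resulting del Pezzo surface. Short proofs for other curvature conditions on surfaces were given by Greene and Pittie \cite{GP75}.

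Our purpose is to give a direct proof of Theorem \ref{thm main} that bypasses orthogonal bisectional curvature. It rests on a pointwise inequality, which appears to be new. Write $S$ for the scalar curvature and $W^\pm$ for the two halves of the Weyl tensor in the complex orientation.

\begin{theorem}\label{thm pointwise}
At any point of a K\"ahler surface where $\Rs$ is six-positive,
\[
S>0 \qquad\text{and}\qquad |W^-|<|W^+|.
\]
\end{theorem}

Since the signature $\tau$ is a positive multiple of $\int_M(|W^+|^2-|W^-|^2)$, Theorem \ref{thm main} is thereby reduced to the following statement.

\begin{theorem}\label{thm global}
A closed K\"ahler surface with $\int_M S>0$ and $\tau>0$ is biholomorphic to $\CP^2$.
\end{theorem}

Theorem \ref{thm global} is classical. It follows, for instance, from the work of Yau \cite{Yau74} and the classification of surfaces. We do not quote it, because it can be proved in under a page from textbook facts. That proof is the two-dimensional form of an argument of Hirzebruch and Kodaira \cite{HK57} and Kobayashi and Ochiai \cite{KO73} (compare \cite[Chapter V, \S1]{BHPV04}). Its first step, the vanishing of the geometric genus, is as in \cite{Yau74}.

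Two further debts should be recorded. The values of $\Rs$ that we use are the diagonal entries of the normal form of Cao, Gursky and Tran \cite{CGT23}. They also appear in \cite[Section 6]{Li22} and, in invariant form, in the work of Cao and Li \cite{CL26}. We rederive them in a few lines. Also, comparing $|W^-|$ with $|W^+|$ to find the sign of $\tau$ is a familiar device. Kim \cite{Kim25} applies it to K\"ahler surfaces of negative biorthogonal curvature.

With one additional tool, the Weitzenb\"ock formula on two-forms, we also obtain Li's rigidity theorem.

\begin{theorem}[{\cite[Theorem 1.4]{Li22}}]\label{thm rigid}
If $\Rs$ is six-nonnegative on a closed K\"ahler surface $M$, then $M$ is flat, or biholomorphic to $\CP^2$, or isometrically covered by a product of two round two-spheres of equal radius.
\end{theorem}

Section 2 fixes conventions and evaluates $\Rs$ on products of two-forms. Section 3 proves Theorem \ref{thm pointwise}, and Section 4 proves Theorems \ref{thm global} and \ref{thm main}. Section 5 treats Theorem \ref{thm rigid} and is not needed for the main theorem.

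\section{The curvature operator of the second kind}

Let $V$ be a tangent space of an oriented Riemannian four-manifold. Our sign convention is that $R_{ijij}$ is the sectional curvature of the plane of $e_i$ and $e_j$ in an orthonormal basis. We view two-tensors as endomorphisms of $V$. The space $S^2_0(V)$ of traceless symmetric tensors has inner product $\tr(\vp\psi)$. The space $\Lambda^2V$ has inner product $-\frac12\tr(\alpha\beta)$, for which the forms $e_i\wedge e_j$, $i<j$, are orthonormal. Set
\[
\hat R(e_i\wedge e_j,e_k\wedge e_l)=R_{ijkl},
\qquad
\Rs(\vp,\psi)=\sum_{i,j,k,l}R_{ijkl}\,\vp_{il}\,\psi_{jk}.
\]
In particular,
\begin{equation}\label{eq diag}
\Rs(\vp,\vp)=-2\sum_{i<j}t_it_jR_{ijij}\qquad\text{if }\vp=\diag(t_1,\dots,t_4).
\end{equation}

\begin{definition}
$\Rs$ is \emph{six-positive} if $\sum_{a=1}^6\Rs(\vp_a,\vp_a)>0$ for all orthonormal $\vp_1,\dots,\vp_6\in S^2_0(V)$, and \emph{six-nonnegative} if these sums are all nonnegative.
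\end{definition}

The Hodge star splits $\Lambda^2V$ as $\Lambda^+\oplus\Lambda^-$. The diagonal blocks of $\hat R$ are $W^\pm+\frac S{12}\id$, where $W^\pm$ is traceless. We write $|W^\pm|^2$ for the sum of the squared eigenvalues of $W^\pm$.

\begin{lemma}[cf.\ \cite{CGT23,CL26}]\label{lemma basis}
Let $\{\alpha_i\}$ and $\{\beta_j\}$ be orthonormal eigenbases of $W^+$ and $W^-$, with eigenvalues $\lambda_i$ and $\mu_j$. The nine compositions $\alpha_i\beta_j$ form an orthonormal basis of $S^2_0(V)$, and
\[
\Rs(\alpha_i\beta_j,\alpha_i\beta_j)=\tfrac S{12}-\lambda_i-\mu_j.
\]
\end{lemma}

\begin{proof}
Take any unit forms $\alpha\in\Lambda^+$ and $\beta\in\Lambda^-$. The unit form $(\alpha+\beta)/\sqrt2$ has zero wedge square, so it equals $e_1\wedge e_2$ for some oriented orthonormal basis. Applying the Hodge star gives $(\alpha-\beta)/\sqrt2=e_3\wedge e_4$. Hence
\begin{equation}\label{eq product}
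\alpha^2=\beta^2=-\tfrac12\id,\qquad \alpha\beta=\beta\alpha=\tfrac12\diag(-1,-1,1,1).
\end{equation}
By \eqref{eq diag} and $S=2\sum_{i<j}R_{ijij}$,
\[
\Rs(\alpha\beta,\alpha\beta)=\tfrac S4-R_{1212}-R_{3434}=\tfrac S4-\hat R(\alpha,\alpha)-\hat R(\beta,\beta),
\]
which gives the stated values.

Next, $\langle\alpha_i\beta_j,\alpha_k\beta_l\rangle=\tr(\alpha_i\alpha_k\beta_j\beta_l)$. For $i=k$ this is $-\frac12\tr(\beta_j\beta_l)=\delta_{jl}$. For $i\ne k$, polarizing \eqref{eq product} shows that $\alpha_i$ anticommutes with $\alpha_k$. It therefore anticommutes with $\alpha_k\beta_j\beta_l$, and the trace is zero.
\end{proof}

\section{Six-positivity}

On a K\"ahler surface with K\"ahler form $\omega$, the operator $\hat R$ annihilates the real forms of type $(2,0)+(0,2)$. These make up the orthogonal complement of $\omega$ in $\Lambda^+$. Since $W^+$ is traceless, its eigenvalues are therefore
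\[
\lambda_1=\tfrac S6,\qquad \lambda_2=\lambda_3=-\tfrac S{12},
\]
and $|W^+|^2=S^2/24$. Lemma \ref{lemma basis} now reads
\begin{equation}\label{eq values}
\Rs(\alpha_i\beta_j,\alpha_i\beta_j)=
\begin{cases}
-\frac S{12}-\mu_j, & i=1,\\[2pt]
\frac S6-\mu_j, & i=2,3.
\end{cases}
\end{equation}
We order the eigenvalues of $W^-$ so that $\mu_1\ge\mu_2\ge\mu_3$.

\begin{proof}[Proof of Theorem \ref{thm pointwise}]
Apply the hypothesis to
\[
\alpha_1\beta_1,\quad \alpha_1\beta_2,\quad \alpha_1\beta_3,\quad \alpha_2\beta_1,\quad \alpha_3\beta_1,\quad \alpha_2\beta_2.
\]
By \eqref{eq values} and $\mu_1+\mu_2+\mu_3=0$, we get
\begin{equation}\label{eq key}
0<-\tfrac S4+2\left(\tfrac S6-\mu_1\right)+\left(\tfrac S6-\mu_2\right)=\tfrac S4-(\mu_1-\mu_3).
\end{equation}
In particular $S>0$. As $\mu_1-\mu_2$ and $\mu_2-\mu_3$ are nonnegative with sum $\mu_1-\mu_3$,
\[
3|W^-|^2=\sum_{i<j}(\mu_i-\mu_j)^2\le2(\mu_1-\mu_3)^2<\frac{S^2}8=3|W^+|^2. \qedhere
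\]
\end{proof}

\begin{remark}
Positivity of the orthogonal bisectional curvature means $\mu_1<S/6$ (see \cite[Lemma 2]{Kim25}). This does not imply $|W^-|<|W^+|$, as the eigenvalues $\frac S8,\frac S8,-\frac S4$ show. So the inequality on which our proof depends is lost when one passes to that condition.
\end{remark}

\section{K\"ahler surfaces}

Let $(M,\omega)$ be a closed K\"ahler surface with canonical bundle $K$, first Chern class $c_1$ and Euler number $e$. Let $b^\pm$ be the numbers of positive and negative squares of its intersection form, so that $\tau=b^+-b^-$. Put $q=h^0(\Omega^1)$ and $p_g=h^0(K)$. Besides Poincar\'e and Serre duality, we use the following standard facts (see \cite{BHPV04,GH78}, and \cite{Bes87} for the curvature integrals).

\begin{enumerate}
\item[(A)] \emph{Hodge theory.} Holomorphic one-forms are closed, $b_1=2q$, $b^+=1+2p_g$ and $\chi(\cO)=1-q+p_g$. If $p_g=0$, then every class in $H^2(M,\Z)$ is the first Chern class of a holomorphic line bundle.
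\item[(B)] \emph{Chern--Weil, signature and Riemann--Roch formulas.} We have
\[
c_1\cdot[\omega]=\frac1{4\pi}\int_MS,\qquad
3\tau=c_1^2-2e=\frac1{4\pi^2}\int_M\left(|W^+|^2-|W^-|^2\right),
\]
and $\chi(L)=\chi(\cO)+\frac12c_1(L)\cdot(c_1(L)+c_1)$ for each holomorphic line bundle $L$.
\item[(C)] \emph{Divisors.} The zero divisor of a nonzero holomorphic section of $L$ represents $c_1(L)$. Every curve $C$ has positive area $C\cdot[\omega]$, so $h^0(L)=0$ when $c_1(L)\cdot[\omega]<0$. If the zero divisors of two sections $s,t$ have no common component, their intersection number is $\sum_x\dim\cO_x/(s,t)$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm global}]
\emph{Step 1: $b_2=1$ and $c_1^2=9$.}
Since $c_1\cdot[\omega]>0$, fact (C) applied to $K$ gives $p_g=0$. Thus $b^+=1$, and $\tau>0$ forces $b^-=0$.

If $\theta$ is a holomorphic one-form, the real class $[i\theta\wedge\bar\theta]$ has square zero. It vanishes, because the intersection form is definite. So $\int_Mi\theta\wedge\bar\theta\wedge\omega=0$, which means $\theta=0$. Hence $q=b_1=0$, and we obtain $\chi(\cO)=1$, $e=3$ and $c_1^2=2e+3\tau=9$.

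\smallskip
\emph{Step 2: three sections.}
We compute modulo torsion. By Poincar\'e duality, $H^2(M,\Z)$ is generated by a class $H$ with $H^2=1$, and we choose its sign so that $H\cdot[\omega]>0$. Then $c_1=3H$. By (A) there is a holomorphic line bundle $L$ with $c_1(L)=H$. The bundle $K\otimes L^{-1}$ has class $-4H$, so $h^2(L)=h^0(K\otimes L^{-1})=0$ by (C). Therefore
\[
h^0(L)\ge\chi(L)=1+\tfrac12H\cdot4H=3.
\]
Fix linearly independent sections $s_0,s_1,s_2$ of $L$.

\smallskip
\emph{Step 3: the biholomorphism.}
Every curve has positive area, so its class is a positive integer multiple of $H$. The zero divisor of a nonzero section of $L$ is thus a single irreducible curve with multiplicity one. Linearly independent sections $s,t$ give different curves, since otherwise $s/t$ would be holomorphic and hence constant. Now (C) gives $\sum_x\dim\cO_x/(s,t)=H^2=1$. In other words:
\begin{itemize}
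\item[($*$)] Two linearly independent sections of $L$ have exactly one common zero, and their differentials there are linearly independent.
\end{itemize}

If $s_0,s_1,s_2$ had a common zero $x$, some nontrivial linear combination of them would also have zero differential at $x$, because $T_xM$ has complex dimension two. Pairing it with an $s_i$ not proportional to it would contradict ($*$). So
\[
f=[s_0:s_1:s_2]\colon M\longrightarrow\CP^2
\]
is a well-defined holomorphic map. Any given point of $\CP^2$ becomes $[1:0:0]$ after a linear change of the $s_i$. By ($*$), its preimage $\{s_1=s_2=0\}$ is a single point, at which $(s_1/s_0,s_2/s_0)$ has invertible differential. Hence $f$ is bijective and locally biholomorphic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
By Theorem \ref{thm pointwise}, $S>0$ and $|W^+|^2-|W^-|^2>0$ everywhere. Then $\tau>0$ by (B), and Theorem \ref{thm global} applies.
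\end{proof}

\section{Rigidity of $\mathbb S^2\times\mathbb S^2$}

For an orthonormal basis and $i\neq j$, put $\vp_{ij}=(e_i\otimes e_j+e_j\otimes e_i)/\sqrt2$. Diagonalizing this unit tensor and using \eqref{eq diag} gives $\Rs(\vp_{ij},\vp_{ij})=R_{ijij}$.

\begin{proof}[Proof of Theorem \ref{thm rigid}]
The computation \eqref{eq key} now yields $0\le\mu_1-\mu_3\le S/4$. By \eqref{eq values}, the trace of $\Rs$ is $3S/4$. If $S\equiv0$, then $\Rs$ is traceless and six-nonnegative, hence zero, and $M$ is flat. We may therefore assume that $\int_MS>0$.

If $b^-=0$, then $\tau>0$ and Theorem \ref{thm global} applies. Otherwise there is a nonzero harmonic anti-self-dual form $\beta$. The Weitzenb\"ock formula on two-forms \cite{Bes87} gives
\[
\int_M\left(|\nabla\beta|^2+\tfrac S3|\beta|^2-2\langle W^-\beta,\beta\rangle\right)=0.
\]
Since $3\mu_1=(\mu_1-\mu_2)+(\mu_1-\mu_3)\le S/2$, the form $\beta$ is parallel. By \eqref{eq product}, the parallel endomorphism $\omega\beta$ has two eigenspaces of dimension two. De Rham's theorem then splits the universal cover as a product of two complete surfaces, with Gauss curvatures $k_1$ and $k_2$.

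We finish as in \cite[Lemma 5.1]{Li22}. Take $e_1,e_2$ tangent to the first factor and $e_3,e_4$ tangent to the second. The values of $\Rs$ on the orthonormal tensors
\[
\tfrac12\diag(-1,-1,1,1),\quad\vp_{13},\quad\vp_{14},\quad\vp_{23},\quad\vp_{24},\quad\vp_{12}
\]
add up to $\frac12(k_1-k_2)$. So $k_1\ge k_2$, and by symmetry $k_1=k_2$ at every point of the product. Each $k_i$ depends only on its own factor, so both equal one constant. This constant is positive because $\int_MS>0$.
\end{proof}

\end{document}
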